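\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\K{{\mathbb{K}}}
\def\CC{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\KK{{\mathcal{K}}}
\def\DD{{\mathbb{D}}}
\def\p{{\mathfrak{p}}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

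\title{Sharp bounds for all coefficients of Solomon-Terao polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe proved that the Solomon-Terao polynomial of a tame arrangement of $n$ hyperplanes is monic of degree $n$. We extend this to optimal lower and upper bounds for every coefficient, and we classify the extremal arrangements. For the Hilbert function of the Solomon-Terao algebra, the same bounds hold with no tameness assumption and over any field. We also compute the second highest coefficient for all multiarrangements, and show that without tameness any finite sequence of integers can follow the leading coefficient of the polynomial. Finally, we extend Abe's inequality between the second lowest and second highest coefficients to all degrees as an inequality of partial sums, and show that its termwise extension is false.
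\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field of any characteristic, $V=\K^\ell$ with $\ell\ge1$, and $S=\K[x_1,\ldots,x_\ell]$. We grade $\Der S$ by $\deg\partial_{x_i}=0$, and write $\iota_\xi$ for the contraction of $\wedge^\bullet\Der S$ with a $1$-form $\xi$. Let $\A$ be a central arrangement in $V$ with defining forms $\alpha_H$, defining polynomial $Q(\A)$ and intersection lattice $L(\A)$. The flats of codimension $k$ form the set $L_k(\A)$, and $\A_X:=\{H\in\A\mid H\supset X\}$. A multiarrangement is a pair $(\A,m)$ with $m:\A\to\Z_{>0}$, and we omit $m$ when $m\equiv1$. For an integer $d\ge1$ we always put
$$
n:=|m|=\sum_{H\in\A}m(H),\qquad r:=n+\ell(d-1).
$$
We write $[k]:=1+x+\cdots+x^{k-1}$, and $f\preceq g$ means that $g-f$ has non-negative coefficients.

\begin{define}[\cite{ST}, \cite{ATW}, \cite{AMMN}, \cite{A}]
(1)\,\, Let
$$
D^p(\A,m):=\{\theta\in\wedge^p\Der S\mid \iota_{d\alpha_H}\theta\in\alpha_H^{m(H)}\wedge^{p-1}\Der S\ \ (\forall H\in\A)\}
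$$
and $\Omega^p(\A,m):=\Hom_S(D^p(\A,m),S)$. We call $(\A,m)$ \textbf{tame} if $\pd_S\Omega^p(\A,m)\le p$ for all $p$.

(2)\,\, The \textbf{Solomon-Terao polynomial of order $d+1$} is
$$
ST_{d+1}(\A,m;x):=\sum_{p=0}^\ell\Hilb(D^p(\A,m);x)(-x^d)^p,
$$
and $ST(\A,m;x):=ST_2(\A,m;x)$.

(3)\,\, Let $U_{d+1}(\A)$ be the set of $\eta\in S_{d+1}$ whose restriction to each $X\in L(\A)$ has no non-zero critical point over $\overline{\K}$. For such $\eta$, the \textbf{Solomon-Terao algebra} is
$$
ST(\A,m,\eta):=S/\{\theta(\eta)\mid\theta\in D^1(\A,m)\}.
$$
\end{define}

These objects come from the formula of Solomon and Terao for the characteristic polynomial. For ideal subarrangements of Weyl arrangements they give the Poincar\'e polynomials and cohomology rings of regular nilpotent Hessenberg varieties \cite{AHMMS}. When $(\A,m)$ is tame, the polynomial is the Hilbert series of the algebra, but in general the two differ. A conjecture of \cite{AMMN} on the top degree led to the following two theorems.

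\begin{theorem}[Theorems 1.7, 3.7 and 3.8, \cite{A}]
Let $(\A,m)$ be essential and tame. Then $ST_{d+1}(\A,m;x)$ is monic of degree $r$. If $\A$ is irreducible, then the coefficient of $x^{n-1}$ in $ST(\A,m;x)$ is $\ell+a$, where $a\ge0$ counts the relations of degree $n$ among minimal generators of $D^{\ell-1}(\A,m)$.
\label{Abe}
\end{theorem}

\begin{theorem}[Theorem 1.1, \cite{CCZZ}]
Let $\K=\CC$ and $\eta\in U_{d+1}(\A)$. Then the highest non-zero component of $ST(\A,\eta)$ has degree $r$ and dimension one.
\label{CCZZ}
\end{theorem}

The paper \cite{CCZZ} also bounds the total dimension of the algebra from below. Our main theorem finds the minimum and the maximum of each individual coefficient. For $2\le\ell\le n$ let
$$
P_{\ell,n}:=[d+1]\left(\sum_{i=0}^{n-\ell}\binom{\ell-2+i}{i}x^i+\sum_{j=0}^{\ell-2}\binom{n-1}{j}x^{n-1-j}[d]^{\ell-1-j}\right).
$$
An essential arrangement is \textbf{generic} if any $\ell$ of its defining forms are independent, and \textbf{Boolean} if it has exactly $\ell$ hyperplanes.

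\begin{theorem}
Let $\A$ be an essential arrangement of $n$ hyperplanes in $\K^\ell$, $\ell\ge2$. Let $h(x)$ be either $ST_{d+1}(\A;x)$ with $\A$ tame, or $\Hilb(ST(\A,\eta);x)$ with $\A$ arbitrary and $\eta\in U_{d+1}(\A)$. Then
$$
[d+1]^{\ell-1}[n-\ell+d+1]\ \preceq\ h(x)\ \preceq\ P_{\ell,n}.
$$
Equality holds on the left if and only if $\A$ is the product of a rank two arrangement and a Boolean arrangement of rank $\ell-2$. Equality holds on the right if and only if $\A$ is generic. The left inequality is also valid for essential multiarrangements.
\label{main1}
\end{theorem}

Both bounds are monic of degree $r$. So the degree statements in Theorems \ref{Abe} and \ref{CCZZ} correspond to the part of Theorem \ref{main1} in degrees at least $r$. For $d=1$ the theorem reads as follows.

\begin{cor}
If $\A$ is essential and tame with $\ell\ge2$, then
$$
(1+x)^{\ell-1}\sum_{i=0}^{n-\ell+1}x^i\ \preceq\ ST(\A;x)\ \preceq\ (1+x)\sum_{i=0}^{n-1}\binom{\min(n-1,\ell-2+i)}{i}x^i .
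$$
Over an infinite field both bounds are attained for all $n\ge\ell$.
\end{cor}

Near the top degree there are exact formulas, which need neither tameness nor essentiality. They use the complex $B^\bullet(\A)$ that governs the $k$-formality of Brandt and Terao (\cite{BT}, see also \cite[\S4]{D}). Its terms are $B^k(\A):=\bigoplus_{X\in L_k(\A)}B_X$, where
$$
B_V:=V,\qquad B_H:=V/H,\qquad B_X:=\coker\bigl(B^{k-2}(\A_X)\to B^{k-1}(\A_X)\bigr)
$$
for $X\in L_k(\A)$ with $k\ge2$. The $X$-component of the differential is the projection to $B^{k-1}(\A_X)$ followed by the quotient map. Put
$$
e(\A):=\sum_{k\ge1}(-1)^{k-1}\dim B^k(\A),\qquad \rho(\A):=\dim\ker\bigl(B^1(\A)\to B^2(\A)\bigr).
$$
Thus $|\A|-\rho(\A)$ is the dimension of the span of the three-term linear relations among the $\alpha_H$. In particular $\rho(\A)$ is at least the rank of $\A$, with equality exactly when $\A$ is \textbf{formal}, that is, when these relations span all relations.

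\begin{theorem}
Let $(\A,m)$ be any multiarrangement and $s_j:=\binom{\ell+j-1}{j}$. Up to terms of degree less than $r-d$,
\begin{align*}
ST_{d+1}(\A,m;x)&=\sum_{j=0}^{d}s_jx^{r-j}+(e(\A)-\ell)x^{r-d}+\cdots,\\
\Hilb(ST(\A,m,\eta);x)&=\sum_{j=0}^{d}s_jx^{r-j}+(\rho(\A)-\ell)x^{r-d}+\cdots\qquad(\eta\in U_{d+1}(\A)).
\end{align*}
For $d=1$ these are $x^n+e(\A)x^{n-1}+\cdots$ and $x^n+\rho(\A)x^{n-1}+\cdots$.
\label{main2}
\end{theorem}

Hence the number $a$ in Theorem \ref{Abe} equals $\rho(\A)-\ell$. It does not depend on $m$, and it vanishes exactly when $\A$ is formal. Formality is not determined by $L(\A)$ even for $\ell=3$ (see \cite{Y}), so neither is this coefficient.

The next result says that, for the polynomial, no bound in Theorem \ref{main1} at a fixed positive distance from the top survives the removal of tameness.

\begin{theorem}
For any integers $c_1,\ldots,c_k$ there is an irreducible graphic arrangement $\A$ with
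$$
ST(\A;x)=x^n+c_1x^{n-1}+\cdots+c_kx^{n-k}+(\mbox{lower terms}).
$$
\label{main3}
\end{theorem}

Write $ST(\A;x)=\sum h_jx^j$. For tame irreducible $\A$, Theorem \ref{Abe} gives $h_0=h_n$ and $h_1\le h_{n-1}$. This suggests that $h_j\le h_{n-j}$ for all $j\le n/2$. That is false, but a summed form holds in all degrees.

\begin{theorem}
(1)\,\, Let $(\A,m)$ be essential. Let $\sum h_jx^j$ be $ST_{d+1}(\A,m;x)$ with $(\A,m)$ tame, or $\Hilb(ST(\A,m,\eta);x)$ with $\eta\in U_{d+1}(\A)$. Then $h_j\le h_{r-j}$ for $0\le j\le2d$.

(2)\,\, If $\A$ is tame, then
$$
\frac{x^rST_{d+1}(\A;x^{-1})-ST_{d+1}(\A;x)}{1-x^{d+1}}
$$
is a polynomial with non-negative coefficients. For $d=1$ this gives
$$
h_j+h_{j-2}+h_{j-4}+\cdots\le h_{n-j}+h_{n-j+2}+h_{n-j+4}+\cdots\qquad\mbox{for all }j.
$$

(3)\,\, Suppose that $d\ge2$ and $j=2d+1$, or that $d=1$ and $j\ge5$. Then there is an essential tame arrangement over $\Q$ with $j<r/2$ and $h_j>h_{r-j}$.
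\label{main4}
\end{theorem}

\begin{rem}
The range in (1) is therefore optimal for $d\ge2$. For $d=1$ and tame $\A$, we do not decide whether $h_j\le h_{n-j}$ holds for $j=3,4$ when $j<n/2$.
\end{rem}

Theorems \ref{Abe} and \ref{CCZZ} were proved with regularity bounds, which we do not use. Our first tool is the analogue for $D^p$ of the complex that DiPasquale \cite{D}, following \cite{BT}, attached to $D^1$. We show that it computes $\Ext_S^\bullet(\Omega^p(\A,m),S)$. The second is a deletion-contraction argument of the kind used for zonotopal algebras in \cite{HR} and \cite{AP}. Theorem \ref{main4} (2) combines the logarithmic complexes of \cite{OT2} and \cite{CDFV} with Stanley's method of embedding a ring in its canonical module \cite{St}. An earlier link between formality and the regularity of logarithmic derivations is in \cite{DST}.

\section{Preliminaries}

Hilbert series and tameness are unchanged by field extensions, so in \S2 and \S3 we assume that $\K$ is algebraically closed. We write $M(a)_i=M_{a+i}$, abbreviate $D^p(\A,m)$ to $D^p$, and denote the Euler derivation by $\theta_E$. We use standard commutative algebra as in \cite{BH}, together with the following known facts.

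\begin{prop}[\cite{Z}, \cite{OT}, \cite{ATW}; see also \S2 of \cite{A}]
(1)\,\, $D^p$ is the reflexive hull of $\wedge^pD^1$, and the wedge product $D^p\times D^{\ell-p}\to D^\ell\simeq S(-n)$ is a perfect pairing.

(2)\,\, If $\p$ is a prime ideal and $X=\bigcap_{\alpha_H\in\p}H$, then $D^p(\A,m)_\p=D^p(\A_X,m)_\p$.

(3)\,\, The module $D^\bullet$ of a product of multiarrangements is the tensor product over $\K$ of those of the factors. So $ST_{d+1}$ is multiplicative.
\label{basic}
\end{prop}

\begin{theorem}[Theorem 1.2, \cite{ST}]
$ST_{d+1}(\A;1)=(-1)^\ell\chi(\A;-d)$, where $\chi(\A;t)$ is the characteristic polynomial.
\label{STformula}
\end{theorem}

To treat all characteristics at once we replace $d\eta$ by a $1$-form.

\begin{define}
A form $\xi=\sum f_idx_i$ with $f_i\in S_d$ is \textbf{non-degenerate} if its pull-back to each $X\in L(\A)$ has no zero in $X\setminus\{0\}$. Let $\KK_\bullet$ be the complex with terms $\KK_p:=D^p(-pd)$ and differential $\iota_\xi$. Put
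$$
\mathfrak a(\A,m):=\iota_\xi D^1,\qquad R=R(\A,m):=H_0(\KK_\bullet)=S/\mathfrak a(\A,m).
$$
\end{define}

Non-degenerate forms exist. Indeed, each $X$ imposes an open condition, which $\sum x_i^ddx_i$ satisfies in coordinates adapted to $X$. Non-degeneracy passes to subarrangements and restrictions. If $\eta\in U_{d+1}(\A)$, then $\xi=d\eta$ is non-degenerate and $R=ST(\A,m,\eta)$. From now on we fix a non-degenerate $\xi$.

The next statement is known for $\xi=d\eta$ (\cite{ST}, \cite{ATW}, \cite{A}), and the proof is the same in general.

\begin{prop}
(1)\,\, Each $H_i(\KK_\bullet)$ is finite dimensional.

(2)\,\, If $(\A,m)$ is tame, then $H_i(\KK_\bullet)=0$ for $i>0$. Hence $\Hilb(R;x)=ST_{d+1}(\A,m;x)$.

(3)\,\, $\Hom_S(\KK_p,S)\simeq\KK_{\ell-p}(n+\ell d)$, compatibly with the differentials up to sign.
\label{complex}
\end{prop}

\noindent\textbf{Proof}.
Let $0\ne v\in V$ and let $X$ be the smallest flat containing $v$. There is $u\in X$ with $\xi(\partial_u)(v)\ne0$. Since $\partial_u\wedge$ preserves $D^\bullet(\A_X,m)$, the operator $\xi(\partial_u)^{-1}\partial_u\wedge$ is a contracting homotopy of $\KK_\bullet$ localized at $v$. This gives (1). Tameness means $\depth\KK_p\ge p$, so (2) follows from (1) and the acyclicity lemma. Part (3) follows from Proposition \ref{basic} (1), since $\iota_\xi\theta\wedge\theta'=\pm\theta\wedge\iota_\xi\theta'$ for $\theta\in D^p$ and $\theta'\in D^{\ell-p+1}$.
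\owari

It therefore suffices to prove Theorems \ref{main1} and \ref{main4} (1) for $\Hilb(R;x)$.

\begin{prop}[cf.\ Proposition 4.4, \cite{ST}]
Let $z=\alpha_H$ with $H\in\A$, and let $D_0^p(\A):=\{\theta\in D^p(\A)\mid\iota_{dz}\theta=0\}$. Then $\iota_{dz/z}$ preserves $D^\bullet(\A)$, and $\theta_E\wedge$ is a contracting homotopy for it. Hence $D^p(\A)\simeq D_0^p(\A)\oplus D_0^{p-1}(\A)(-1)$.
\label{split}
\end{prop}

For $p=1$ the following complex is the one in \cite[\S3]{D}.

\begin{define}
Let $C_p^k(\A):=\bigoplus_{X\in L_k(\A)}C_{p,X}$, where
\begin{gather*}
C_{p,V}:=\wedge^p\Der S,\qquad C_{p,H}:=\wedge^p\Der S\,/\,D^p(\{H\},m(H)),\\
C_{p,X}:=\coker\bigl(C_p^{k-2}(\A_X)\to C_p^{k-1}(\A_X)\bigr)\qquad(X\in L_k(\A),\ k\ge2).
\end{gather*}
The $X$-component of the differential $C_p^{k-1}(\A)\to C_p^k(\A)$ is the projection to $C_p^{k-1}(\A_X)$ followed by the quotient map.
\label{C}
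\end{define}

The projections $C_p^\bullet(\A)\to C_p^\bullet(\A_X)$ commute with the differentials, so $C_p^\bullet=C_p^\bullet(\A)$ is a complex. Its terms are generated in degree $0$, and $H^0(C_p^\bullet)=D^p$. Moreover $C_0^\bullet=S$, and the degree $0$ part of $C_1^\bullet$ is $B^\bullet(\A)$. By construction,
\begin{equation}
H^i(C_p^\bullet(\A_X))=0\qquad\mbox{for }i\ge\max(1,\codim X-1).
\label{last}
\end{equation}

Contraction with $\xi$ sends $D^p(\{H\},m(H))$ into $D^{p-1}(\{H\},m(H))$. Passing to the successive cokernels, it makes the modules $C_p^k(-pd)$ into a double complex. Let $T^\bullet$ be the total complex, with $C_p^k(-pd)$ in cohomological degree $k-p$. It contains $\KK_\bullet$ as a subcomplex, with $\KK_p$ in degree $-p$.

\section{Proofs}

We begin with a duality statement. Let $\DD:=\mathbf{R}\Hom_S(-,S)$.

\begin{prop}
(1)\,\, $\DD(C_p^\bullet)$ has cohomology only in degree $0$, and the inclusion $D^p\to C_p^\bullet$ identifies this cohomology with $\Omega^p(\A,m)$. Hence $\Ext^i_S(\Omega^p(\A,m),S)\simeq H^i(C_p^\bullet)$.

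(2)\,\, For all $i,j\in\Z$, the vector space $H^i(T^\bullet)_j$ is dual to $H_i(\KK_\bullet)_{r-j}$.
\label{dual}
\end{prop}

\noindent\textbf{Proof}.
(1) The two support estimates below are proved in \cite[\S3]{D} for $p=1$, and we argue in the same way. First we show by induction on $k=\codim X$ that $C_{p,X}$ is supported on $X$. This is clear for $k\le1$. Let $k\ge2$, let $\p$ be a prime not containing the ideal of $X$, and let $Y$ be the intersection of those $H\in\A_X$ with $\alpha_H\in\p$. Then $\codim Y\le k-1$. By induction, $C_p^\bullet(\A_X)_\p$ and $C_p^\bullet(\A_Y)_\p$ agree in degrees at most $k-1$. Thus $(C_{p,X})_\p=H^{k-1}(C_p^\bullet(\A_Y))_\p$, which is zero by (\ref{last}).

We have $D^p(\{H\},m(H))=S\otimes\wedge^pH+\alpha_H^{m(H)}S\otimes\wedge^pV$. So $C_{p,X}$ arises by flat base change from a graded module over $\K[\alpha_H\mid H\in\A_X]$, a polynomial ring in $k$ variables. That module has finite length by the previous paragraph. Therefore $\Ext^i_S(C_p^k,S)=0$ for $i\ne k$, and $\DD(C_p^\bullet)$ is a single module $M$ in degree $0$. By biduality, $\Ext_S^i(M,S)\simeq H^i(C_p^\bullet)$.

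For any prime $\p$ we have $C_p^\bullet(\A)_\p=C_p^\bullet(\A_Y)_\p$, where $Y=\bigcap_{\alpha_H\in\p}H$ has codimension at most $\height\p$. By (\ref{last}), $H^i(C_p^\bullet)_\p=0$ for $i\ge\max(1,\height\p-1)$. Hence $\pd M_\p\le\max(0,\height\p-2)$ for all $\p$, and so $M$ is reflexive. The same vanishing shows that $D^p\to C_p^\bullet$ is a quasi-isomorphism in codimension one. The induced map $M\to\Hom_S(D^p,S)$ of reflexive modules is then an isomorphism.

(2) Filter $T^\bullet$ by $p$. By (1), the first page of the spectral sequence for $\DD(T^\bullet)$ has a single row. Since the isomorphism in (1) is induced by the inclusion $\KK_\bullet\subset T^\bullet$, this row is the complex $\Hom_S(\KK_\bullet,S)$. Proposition \ref{complex} (3) gives
$$
H^{\ell-i}(\DD(T^\bullet))\simeq H_i(\KK_\bullet)(n+\ell d).
$$
These modules have finite length. Applying $\DD$ again, we get
$$
H^i(T^\bullet)\simeq\Ext^\ell_S(H_i(\KK_\bullet)(n+\ell d),S).
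$$
For $N$ of finite length, $\Ext_S^\ell(N,S)_j$ is dual to $N_{-j-\ell}$. Since $r=n+\ell d-\ell$, this proves (2).
\owari

\noindent\textbf{Proof of Theorem \ref{main2}}.
The module $C_p^k(-pd)$ vanishes in degrees below $pd$. So the degree $j$ part of $T^\bullet$ is zero for $j<0$, and it is $S_j$ placed in cohomological degree $0$ for $0\le j<d$. The degree $d$ part is
$$
0\to V\to S_d\oplus B^1(\A)\to B^2(\A)\to B^3(\A)\to\cdots,
$$
with $V$ in cohomological degree $-1$ and with $S_d$ mapped to zero. Its Euler characteristic is $s_d-\ell+e(\A)$. Proposition \ref{dual} (2) shows that $H^{-1}(T^\bullet)=0$, so $\dim H^0(T^\bullet)_d=s_d+\rho(\A)-\ell$. By the same proposition, $\dim R_{r-j}=\dim H^0(T^\bullet)_j$, and the coefficient of $x^{r-j}$ in
$$
ST_{d+1}(\A,m;x)=\sum_i(-1)^i\Hilb(H_i(\KK_\bullet);x)
$$
is the Euler characteristic of the degree $j$ part of $T^\bullet$. Both formulas follow, the second one for every non-degenerate $\xi$.
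\owari

We turn to Theorem \ref{main1}. For the Boolean arrangement $\B:x_1\cdots x_\ell=0$, the ideal $\mathfrak a(\B)$ is generated by the $\ell$ forms $x_i\xi(\partial_{x_i})$. So $R(\B)$ and $R(\B)/x_iR(\B)$ are Artinian complete intersections, and
\begin{equation}
\Hilb(R(\B);x)=[d+1]^\ell,\qquad\Hilb(R(\B)/x_iR(\B);x)=[d+1]^{\ell-1}.
\label{bool}
\end{equation}

Let $\Lambda$ be a finite list of non-zero linear forms, possibly with repetitions, such that $\xi$ is non-degenerate for the arrangement of their kernels. Define
$$
J(\Lambda):=\Bigl(\ \xi(\partial_u)\prod_{\beta\in\Lambda,\ \beta(u)\ne0}\beta\ \Bigm|\ u\in V\Bigr),\qquad J^+(\Lambda):=J(\Lambda)+(\xi(\theta_E)).
$$
If $\Lambda$ lists each $\alpha_H$ exactly $m(H)$ times, then $J(\Lambda)\subset\mathfrak a(\A,m)$. If moreover $m\equiv1$, then $J^+(\Lambda)\subset\mathfrak a(\A)$.

For $\alpha\in\Lambda$, let $\Lambda'$ be $\Lambda$ with this entry removed. Let $\Lambda''$ be the list of non-zero restrictions of the entries to $\ker\alpha$, and let $S'':=S/\alpha S$. Then $\alpha J(\Lambda')\subset J(\Lambda)$, and the image of $J(\Lambda)$ in $S''$ contains $J(\Lambda'')$. Hence
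\begin{equation}
\Hilb(S/J(\Lambda);x)\preceq x\Hilb(S/J(\Lambda');x)+\Hilb(S''/J(\Lambda'');x).
\label{delcon}
\end{equation}
The same inclusions, and so the same inequality, hold for $J^+$. We put $P_{1,n}:=[d+1]$.

\begin{prop}
(1)\,\, $(R/\alpha_HR)_r=0$ for every $(\A,m)$ and every $H\in\A$.

(2)\,\, If $\Lambda$ spans $V^*$ and has $n$ entries, then $\Hilb(S/J^+(\Lambda);x)\preceq P_{\ell,n}$. The two sides differ if $\Lambda$ has a dependent sublist with at most $\ell$ entries.
\label{list}
\end{prop}

\noindent\textbf{Proof}.
(1) For the empty list, $S/J(\Lambda)$ is a complete intersection with Hilbert series $[d]^\ell$. By (\ref{delcon}) and induction, $S/J(\Lambda)$ always vanishes in degrees above $|\Lambda|+\ell(d-1)$. Now $R/\alpha_HR$ is a quotient of $S''/J(\Lambda'')$, where $\Lambda$ is the list of $(\A,m)$ and $\alpha=\alpha_H$. So it vanishes in degrees above $n-1+(\ell-1)(d-1)=r-d$.

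(2) The binomial theorem and Pascal's rule give
$$
P_{\ell,\ell}=[d+1]^\ell,\qquad P_{\ell,n}=xP_{\ell,n-1}+P_{\ell-1,n-1}\quad(2\le\ell<n).
$$
Put $\Delta_{\ell,n}:=P_{\ell,n+1}-P_{\ell,n}$. Then $\Delta_{1,n}=0$, and for $2\le\ell<n$,
$$
\Delta_{\ell,\ell}=x^{d+1}[d+1]^{\ell-1}+\Delta_{\ell-1,\ell-1},\qquad\Delta_{\ell,n}=x\Delta_{\ell,n-1}+\Delta_{\ell-1,n-1}.
$$
Thus $P_{\ell,n}\preceq P_{\ell,n+1}$, and the two differ when $\ell\ge2$.

We use induction on $n$. If $\ell=1$, then $\xi(\theta_E)$ is a non-zero multiple of $x_1^{d+1}$ and the claim holds. If $n=\ell$, it follows from (\ref{bool}). Otherwise choose a dependent sublist $\Sigma$ of minimum size, and $\alpha\in\Sigma$. Both $\Lambda'$ and $\Lambda''$ are spanning lists, so
$$
\Hilb(S/J^+(\Lambda);x)\preceq xP_{\ell,n-1}+P_{\ell-1,|\Lambda''|}\preceq P_{\ell,n}.
$$
If $3\le|\Sigma|\le\ell$, then $\Sigma\setminus\alpha$ gives a dependent sublist of $\Lambda''$ with at most $\ell-1$ entries, and the first inequality is strict by induction. If $|\Sigma|=2<\ell$, then $|\Lambda''|\le n-2$ and the second is strict.

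Finally let $|\Sigma|=2=\ell$, and let $u$ span $\ker\alpha$. Suppose that $\xi(\theta_E)$ vanishes at $v\ne0$, that is, $\xi_v(v)=0$. By non-degeneracy, $v$ lies in the kernel of no entry of $\Lambda$. Then $u,v$ form a basis of $V$, so $\xi_v(u)\ne0$. Hence $\xi(\theta_E)$ and $\xi(\partial_u)\prod_{\beta(u)\ne0}\beta$ are coprime. Their degrees are $d+1$ and at most $n+d-2$. So $\Hilb(S/J^+(\Lambda);x)\preceq[d+1][n+d-2]$, whereas $P_{2,n}=[d+1][n+d-1]$.
\owari

\noindent\textbf{Proof of Theorem \ref{main1}}.
\emph{The upper bound.} Proposition \ref{list} (2) gives $\Hilb(R;x)\preceq P_{\ell,n}$, and shows that equality forces $\A$ to be generic.

Conversely, let $\A$ be generic. Its tameness is due to Rose and Terao \cite{RT}, and can be seen in every characteristic as follows. For the arrangement $x_1\cdots x_k=0$, the complex $C_p^\bullet$ is the direct sum, over the $p$-subsets $I$ of $\{1,\ldots,\ell\}$, of the complexes $\bigotimes_{i\in I,\,i\le k}(S\to S/x_iS)$. Indeed, these have no cohomology in positive degrees, so they obey the recursion of Definition \ref{C}. They have length at most $p$. For $p\le\ell-2$ this applies to every $\A_X$ with $X\in L_{p+1}(\A)$. Hence $C_p^{p+1}(\A)=0$, all later terms vanish too, and $\pd_S\Omega^p(\A)\le p$ by Proposition \ref{dual} (1). For larger $p$ this bound follows from reflexivity.

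We have $\chi(\A;t)=(t-1)\sum_{j=0}^{\ell-1}(-1)^j\binom{n-1}{j}t^{\ell-1-j}$. So tameness and Theorem \ref{STformula} give
$$
\dim R=(d+1)\sum_{j=0}^{\ell-1}\binom{n-1}{j}d^{\ell-1-j}=P_{\ell,n}(1).
$$
Together with the inequality, this yields $\Hilb(R;x)=P_{\ell,n}$.

\emph{The lower bound.} By Theorem \ref{main2}, $\dim R(\A,m)_r=1$ for every multiarrangement. Let $\phi_m:S\to R(\A,m)_r\simeq\K$ be the projection, and define the homogeneous ideal
$$
I(m):=\{f\in S\mid\phi_m(fS)=0\}\supset\mathfrak a(\A,m).
$$
Let $m'$ be obtained from $m$ by lowering $m(H)$ by one, where a hyperplane of multiplicity zero is deleted. Multiplication by $\alpha_H$ defines a map $R(\A,m')_{r-1}\to R(\A,m)_r$. It is surjective by Proposition \ref{list} (1), hence bijective. So $\phi_{m'}(f)=\phi_m(\alpha_Hf)$ up to a non-zero constant, and
$$
I(m')=I(m):\alpha_H\supset I(m).
$$
For a Boolean subarrangement $\B\subset\A$ the ring $R(\B)$ is Gorenstein, so its ideal $I$ equals $\mathfrak a(\B)$. Repeating the inclusion above gives $I(m)\subset\mathfrak a(\B)$.

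Now let $(\A,m)$ be essential. For any $H\in\A$ we can choose $\B$ containing $H$. Then (\ref{bool}) gives
\begin{equation}
\begin{aligned}
\Hilb(S/I(m);x)&=x\Hilb(S/I(m');x)+\Hilb(S/(I(m)+\alpha_HS);x)\\
&\succeq x\Hilb(S/I(m');x)+[d+1]^{\ell-1}.
\end{aligned}
\label{low}
\end{equation}
If $n>\ell$, we can choose $H$ so that $m'$ is still essential. Induction from the Boolean case $n=\ell$ gives
$$
\Hilb(R;x)\succeq\Hilb(S/I(m);x)\succeq[d+1]^{\ell-1}[n-\ell+d+1].
$$

Suppose that $m\equiv1$, $n>\ell$ and equality holds. Then $I(m)=\mathfrak a(\A)$. Let $H$ belong to a circuit of $\A$, that is, to a minimal dependent subset. Then $\A\setminus\{H\}$ is essential, so (\ref{low}) must be an equality, and $R/\alpha_HR$ has top degree $(\ell-1)d$. This ring surjects onto $R(\A^H)$, where $\A^H$ is the restriction to $H$. By Theorem \ref{main2} the latter has top degree $|\A^H|+(\ell-1)(d-1)$. Hence $|\A^H|\le\ell-1$, so $\A^H$ is Boolean.

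A circuit through $H$ with at least four members would give a circuit in $\A^H$. So all circuits have three members. Take one, with intersection $X\in L_2(\A)$. It remains a circuit in $\A^H$ whenever $H\not\supset X$, so no such $H$ lies in a circuit. Thus $\A$ is the product of the rank two arrangement defined by $\A_X$ and a Boolean arrangement. This description is also correct for $n=\ell$.

Conversely, such a product is free with exponents $(1,\ldots,1,n-\ell+1)$. So $R$ is a complete intersection whose Hilbert series is the lower bound.
\owari

For Theorem \ref{main3}, let $\A_G$ be the arrangement of the hyperplanes $x_i=x_j$, where $ij$ runs over the edges of a simple graph $G$ on $\ell$ vertices. The empty arrangement in $\K^1$ has $ST_{d+1}=[d]$, so $\A_G$ and its essentialization have the same polynomial $ST$. The essentialization is irreducible when $G$ is $2$-connected or a single edge. We write $G*K_s$ for the join of $G$ with a complete graph, and $G*K_0:=G$.

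\begin{prop}
(1)\,\, $ST(\A_{G*K_{j-1}};x)=[1][2]\cdots[j-1]\,ST_{j+1}(\A_G;x)$ for $j\ge1$.

(2)\,\, If $G$ is obtained by gluing $G_1$ and $G_2$ along an edge, then
$$
(1+x)ST(\A_G;x)=ST(\A_{G_1};x)\,ST(\A_{G_2};x).
$$

(3)\,\, If $G$ contains no $K_4$, then $e(\A_G)$ is the number of edges minus the number of triangles.
\label{graph}
\end{prop}

\noindent\textbf{Proof}.
(1) The arrangement $\A_{G*K_1}$ is the product of the empty arrangement in $\K^1$ and $\A^\dagger:=\A_G\cup\{x_i=0\}_{i=1}^\ell$. Let $\sigma$ be the $S$-algebra endomorphism of $\wedge^\bullet\Der S$ with $\sigma(\partial_{x_i})=x_i\partial_{x_i}$. Its image is the module $D^\bullet$ of the coordinate hyperplanes. Modulo $x_i-x_j$ we have
$$
\iota_{dx_i-dx_j}\sigma(\theta)\equiv x_i\,\sigma(\iota_{dx_i-dx_j}\theta),
$$
and $x_i\sigma$ is injective modulo $x_i-x_j$. So $\sigma$ induces $D^p(\A_G)(-p)\simeq D^p(\A^\dagger)$. Hence $ST_{d+1}(\A_{G*K_1};x)=[d]\,ST_{d+2}(\A_G;x)$, and (1) follows by iteration.

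(2) Pass to essentializations, with coordinate rings $S^{(1)},S^{(2)}$ and $S=S^{(1)}\otimes_{\K[z]}S^{(2)}$, where $z$ is the form of the common edge. Let $E_i$ be the kernel of $\iota_{dz}$ on $\wedge^\bullet\Der S^{(i)}$, and let $N_i:=D_0^\bullet(\A_{G_i})\subset E_i$. The submodule $N_i$ is cut out by the hyperplanes other than $z=0$. So $E_i/N_i$ has no $z$-torsion, and $N_i$ is a free direct summand of $E_i$ over $\K[z]$. With tensor products over $\K[z]$, it follows that
$$
D_0^\bullet(\A_G)=(N_1\otimes E_2)\cap(E_1\otimes N_2)=N_1\otimes N_2.
$$
The Hilbert series of such a tensor product is $1-x$ times the product of the Hilbert series. By Proposition \ref{split}, $ST=(1-x^2)\sum_p\Hilb(D_0^p;x)(-x)^p$ for each of the three arrangements. This gives (2).

(3) For $X\in L_2(\A_G)$, the space $B_X$ is dual to the space of relations of $(\A_G)_X$. It has dimension one for a triangle and is zero otherwise. A flat of codimension three involves at most two triangles, and their relations are independent. So $B^3(\A_G)=0$, and all later terms vanish as well.
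\owari

\noindent\textbf{Proof of Theorem \ref{main3}}.
Let $\Gamma$ be the multiplicative group $1+y\Z[[y]]$ taken modulo $y^{k+1}$. It is free abelian with basis $1-y,\ldots,1-y^k$. For a graph $G$ with $n$ edges put
$$
f_G:=\frac{y^nST(\A_G;y^{-1})}{1+y},
$$
which lies in $\Gamma$ by Theorem \ref{main2}. Let $M$ be the set of all $f_G$ with $G$ either $2$-connected or a single edge. It is a submonoid of $\Gamma$ by Proposition \ref{graph} (2), and we must show that $M=\Gamma$.

Let $G$ have $\ell$ vertices. By Proposition \ref{graph} (1) and Theorem \ref{main2} with $d=j$,
\begin{equation}
f_{G*K_{j-1}}\equiv g_j\,(1-y)^{-\ell}(1-y^j)^{\ell-e(\A_G)}\pmod{y^{j+1}},
\label{join}
\end{equation}
where $g_j$ depends only on $j$.

First, $M$ generates $\Gamma$ as a group. Proposition \ref{graph} (1) with $G=K_1$ gives $f_{K_i}/f_{K_{i-1}}=(1-y^i)/(1-y)$ for $i\ge3$. Taking $i>k$ we obtain $1-y$, and then $1-y^i$ for all $i\ge3$. Now apply (\ref{join}) with $j=2$ to the cycle and the path on four vertices, for which $e=4$ and $e=3$. The ratio is $1+y^2$ modulo $y^3$, which supplies the remaining generator.

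Second, the convex cone spanned by $M$ is all of $\Gamma\otimes\R$. Otherwise some non-zero homomorphism $\varphi:\Gamma\to\R$ is non-negative on $M$. Let $j$ be the largest index with $\varphi(1-y^j)\ne0$. Then $\varphi$ kills every series congruent to $1$ modulo $y^{j+1}$, and (\ref{join}) gives
$$
\varphi(f_{G*K_{j-1}})=\varphi(g_j)-\ell\,\varphi(1-y)+(\ell-e(\A_G))\,\varphi(1-y^j).
$$
By Proposition \ref{graph} (3), the pair $(\ell,e(\A_G))$ is $(2t,t^2)$ for $G=K_{t,t}$ and $(3t,3t^2-t^3)$ for $G=K_{t,t,t}$. For large $t$ one of these makes the right-hand side negative, a contradiction.

So for $f\in M$, the inverse $f^{-1}$ lies in the cone spanned by finitely many linearly independent elements of $M$. Its coefficients with respect to them are rational, so $f^{-N}\in M$ for some $N\ge1$. Then $f^{-1}=f^{N-1}f^{-N}\in M$. Thus $M$ is a group, and $M=\Gamma$.
\owari

\noindent\textbf{Proof of Theorem \ref{main4} (1)}.
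By Proposition \ref{dual} (2), it suffices to show that $R_j\to H^0(T^\bullet)_j$ is injective for $j\le2d$. The kernel is a quotient of $H^{-1}(T^\bullet/\KK_\bullet)_j$. This space is filtered by subquotients of $H^{p-1}(C_p^\bullet)_{j-pd}$ with $p\ge2$. For $j\le2d$ all of these vanish for degree reasons, except possibly $H^1(C_2^\bullet)_0$. We show that this one vanishes too.

Contraction with $\alpha_H$ identifies $(C_{2,H})_0=\wedge^2V/\wedge^2H$ with $H$. So a $1$-cocycle is a family of vectors $v_H\in H$ which, on each $\A_X$ with $X\in L_2(\A)$, comes from one bivector. In particular $\alpha_{H'}(v_H)=-\alpha_H(v_{H'})$ for all $H,H'\in\A$. If $\sum b_H\alpha_H=0$, then every $\alpha_{H'}$ kills $\sum b_Hv_H$, and this vector is zero because $\A$ is essential. Hence $\psi(\alpha_H,\beta):=\beta(v_H)$ defines a bilinear form on $V^*$. It is skew-symmetric and $\psi(\alpha_H,\alpha_H)=0$, so it is alternating. Thus $\psi\in\wedge^2V$, and the cocycle is its coboundary.
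\owari

\noindent\textbf{Proof of Theorem \ref{main4} (2)}.
Put $h(x):=ST_{d+1}(\A;x)$. Choose $b_H\in\K$ such that $b_X:=\sum_{H\in\A_X}b_H\ne0$ for every flat $X\ne V$, and let $\omega:=\sum b_H\,d\alpha_H/\alpha_H$. Let $\widetilde S:=S[\lambda]$ with $\deg\lambda=d+1$. By Proposition \ref{split}, contraction with $\xi-\lambda\omega$ is a homogeneous differential on $\widetilde\KK_\bullet:=\KK_\bullet\otimes_S\widetilde S$, and $\widetilde\KK_\bullet/\lambda\widetilde\KK_\bullet=\KK_\bullet$.

Since $\KK_\bullet$ resolves $R$, the long exact sequence and Nakayama's lemma show that $\widetilde\KK_\bullet$ resolves $\widetilde R:=H_0(\widetilde\KK_\bullet)$, that $\lambda$ is regular on $\widetilde R$, and that $\widetilde R/\lambda\widetilde R=R$. So $\widetilde R$ is Cohen-Macaulay of dimension one. Its minimal free resolution $F_\bullet$ has length $\ell$, and the dual of $F_\bullet$ resolves $W:=\Ext^\ell_{\widetilde S}(\widetilde R,\widetilde S)$. Therefore
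\begin{equation}
\Hilb(\widetilde R;x)=\frac{h(x)}{1-x^{d+1}},\qquad\Hilb(W;x)=\frac{x^{-\ell}h(x^{-1})}{1-x^{d+1}}.
\label{hilb}
\end{equation}
Lift the identity of $\widetilde R$ to a chain map $F_\bullet\to\widetilde\KK_\bullet$, dualize, and take $H^\ell$. Proposition \ref{complex} (3) holds for $\widetilde\KK_\bullet$ by the same proof, so we obtain a homogeneous map
$$
\gamma:\widetilde R\longrightarrow W(-n-\ell d).
$$
After inverting $Q(\A)$, the modules $\widetilde\KK_p$ are free and the chain map is a homotopy equivalence. So the kernel and cokernel of $\gamma$ are supported on $\mathrm{Supp}\,\widetilde R\cap\{Q(\A)=0\}$.

Let $(v,\lambda_0)$ be a point of this set, and let $X\ne V$ be the smallest flat containing $v$. Choose coordinates with $X=\{x_1=\cdots=x_k=0\}$, and put $g:=Q(\A)/Q(\A_X)$. The derivation $\theta:=g\sum_{i\le k}x_i\partial_{x_i}$ lies in $D^1(\A)$. So the polynomial $(\xi-\lambda\omega)(\theta)$ vanishes at $(v,\lambda_0)$. Its value there is $-\lambda_0b_Xg(v)$, and $b_Xg(v)\ne0$. Hence $\lambda_0=0$, and then $v=0$ because $R$ is Artinian.

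Thus the kernel and cokernel of $\gamma$ have finite length. The kernel is zero since $\lambda$ is regular on $\widetilde R$. By (\ref{hilb}), the quotient in the statement is $\Hilb(\coker\gamma;x)$.
\owari

Theorem \ref{main4} (3) is proved in Example \ref{ex2}.

\section{Examples}

We first compare the two formulas of Theorem \ref{main2}, and then construct the counterexamples of Theorem \ref{main4} (3).

\begin{example}
Let $\B$ be the non-tame arrangement of \cite[Example 4.3]{A}. It consists of the nine hyperplanes in $\R^4$ defined by
$$
x_i,\qquad x_1+x_i,\qquad x_1+x_i+x_j\qquad(i\ne j\in\{2,3,4\}).
$$
There are six three-term relations, one for each triple $\{x_1+x_i,\ x_j,\ x_1+x_i+x_j\}$. Up to a scalar there is one dependency among them, and it involves all six. So $B^3(\B)=0$, $e(\B)=9-6=3$ and $\rho(\B)=9-5=4$. Theorem \ref{main2} gives
$$
ST(\B;x)=x^9+3x^8+\cdots,\qquad\Hilb(ST(\B,\eta);x)=x^9+4x^8+\cdots
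$$
for $\eta\in U_2(\B)$. The first agrees with the computation in \cite{A}. The second coefficient of the polynomial can also be negative: the graph $K_{4,4,4}$ gives $x^{48}-16x^{47}+\cdots$.
\end{example}

\begin{example}
Let $\K=\Q$, $\ell\ge3$ and $k\ge0$. Use coordinates $z,x_1,\ldots,x_{\ell-1}$, and put
$$
x_0:=0,\quad x_\ell:=(k+1)z,\quad\beta_i:=x_i-x_{i-1},\quad g(s):=\prod_{t=1}^k(s-tz).
$$
The forms $\beta_1,\ldots,\beta_\ell$ are a basis of $V^*$. Let $\A$ be defined by
$$
z\prod_{i=1}^{\ell-1}g(x_i)\prod_{i=1}^\ell\beta_i=0,
$$
so that $n=k(\ell-1)+\ell+1$.

Let $\theta$ be a derivation with $\theta(z)=0$. It is tangent to all hyperplanes $x_i=tz$ $(1\le i<\ell,\ 1\le t\le k)$ exactly when $\theta(x_i)=f_ig(x_i)$ for $0\le i\le\ell$, with $f_i\in S$ and $f_0=f_\ell=0$. Modulo $\beta_i$ we then have $\theta(\beta_i)\equiv(f_i-f_{i-1})g(x_i)$ and $g(x_i)\not\equiv0$. So $\theta\in D^1(\A)$ if and only if $f_i-f_{i-1}=u_i\beta_i$ with $u_i\in S$. The only condition on the $u_i$ is $\sum u_i\beta_i=0$.

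For $p\ge1$ let $Z_p\subset\wedge^p(S(-1)^\ell)$ be the cycles of the Koszul complex on $\beta_1,\ldots,\beta_\ell$, and let $Z_0:=S$ and $Z_{-1}:=0$. We have shown that $D^1(\A)\simeq Z_1(-k)\oplus S(-1)$. The module $Z_p$ is reflexive and agrees with $\wedge^pZ_1$ away from the origin. So Proposition \ref{basic} (1) gives
$$
D^p(\A)\simeq Z_p(-pk)\oplus Z_{p-1}(-(p-1)k-1).
$$
Since $Z_\ell=0$ and $\pd_SZ_p=\ell-1-p$ for $1\le p<\ell$, we get $\pd_SD^p(\A)\le\ell-p$. Thus $\A$ is tame.

By the Koszul complex, $\Hilb(Z_p;x)+\Hilb(Z_{p-1};x)=\binom{\ell}{p}x^p/(1-x)^\ell$, with an extra summand $1$ when $p=1$. With $q:=k+d$, this yields
$$
ST_{d+1}(\A;x)=(1-x^{d+1})\,\frac{[q+1]^\ell-x^q}{1-x^q}.
$$
Here $r=(\ell-1)q+d+1$, and therefore
$$
\sum_j(h_{r-j}-h_j)x^j=(1-x^{d+1})(x^q+x^{2q}+\cdots+x^{(\ell-2)q}).
$$

For $d\ge2$ take $\ell=5$ and $k=0$. Then $r=5d+1$, and $h_{r-j}-h_j=-1$ at $j=2d+1<r/2$. For $d=1$ take $\ell=4$ and $k\ge2$. Then $r=3k+5$, and $h_{r-j}-h_j=-1$ at $j=k+3<r/2$. This proves Theorem \ref{main4} (3). For instance, $k=2$ gives a tame arrangement of eleven hyperplanes in $\Q^4$ with
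$$
(h_0,\ldots,h_{11})=(1,4,9,16,25,30,29,25,17,9,4,1),
$$
so that $h_5>h_6$.
\label{ex2}
\end{example}

\end{document}
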